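\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bd}{\operatorname{bd}}

\title{\Large\bf STATIONARY AMPLITUDES AND TRAPPING COINS OF QUANTUM WALKS ON THE INTEGER LATTICE IN EVERY DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.} The Grover walk on $\ZZ^d$ has finitely supported stationary amplitudes, and the coins with this property have been classified for $d=2$. We classify them for every $d$. They are exactly the coins that differ by a matrix of rank less than $n$ from a direct sum with $n$ elementary summands. The elementary coins are built by two operations from four explicit families. The same description gives a formula for the number of flat bands at a given eigenvalue. For every coin, the eigenspace is generated by amplitudes supported on a unit cube. As a corollary, we determine all coins that admit a stationary probability measure.}

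\section{Introduction}

A translation-invariant quantum walk can have eigenvectors with finite support. Part of the wave then stays near its starting point, and the walk has stationary probability measures. This effect is called localization or trapping \cite{ikk,tate}.

For the Grover walk on $\ZZ^d$, Komatsu and Konno \cite{kk} constructed a stationary amplitude on $3^d$ sites. Konno and Takahashi \cite{kta} reduced the support to a unit cube and proved that $2^d$ sites are needed. Komatsu and Tate \cite{kt} showed that $\pm1$ are the only eigenvalues.

For a general coin, Komatsu and Tate gave a criterion to be tested at every momentum, and Narimatsu \cite{nar} found a necessary rank condition that excludes the Fourier coin. Koll\'ar, Gily\'en, Tk\'a\v cov\'a, Kiss, Jex and \v Stefa\v n\'ak \cite{kol}, building on \cite{kkj}, constructed all trapping coins for $d=2$. They proved that a $2\times2$ support suffices and solved the resulting equations. To our knowledge, no classification was available for any $d\ge3$.

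We treat all coins in all dimensions. Theorem \ref{cube} extends the unit cube property to every coin. Our main result, Theorem \ref{main}, expresses the number $\mm(A)$ of flat bands at the eigenvalue $1$ as
\[
\mm(A)=\max\{\,n-\rank(A-B_0\oplus B_1\oplus\dots\oplus B_n)\,\}.
\]
Here the direct sum follows a partition of the axes, $B_0$ is arbitrary, and $B_1,\dots,B_n$ are elementary. Elementary coins come from orthogonal matrices of determinant $-1$, pairs $R\oplus R^{-1}$, cyclic permutations, and Grover walks on finite graphs. The Grover walk on $\ZZ^d$ is an instance of the simplest case, in which every summand occupies one axis.

The shape of the formula is borrowed from the minimax theorem of Geelen, Iwata and Murota \cite{gim}, which extends Lov\'asz's matroid parity theorem and concerns skew-symmetric matrices. Of our four families, only the orthogonal one has a counterpart there. To find the others, we attach a graph to a stationary amplitude and derive a weighted version of Naji's equations for circle graphs \cite{gl,tra}; compare also \cite{gg}. We analyse these equations with Cunningham's splits \cite{cun} and Bouchet's reduction theorem \cite{bou}.

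Section \ref{def} defines the walk and two operations on coins. Section \ref{amp} proves the unit cube theorem and reduces the problem to critical coins. These are classified in Section \ref{class}. Section \ref{ex} spells out dimensions two and three, and Section \ref{concl} concludes.

\section{Discrete time quantum walks on $\ZZ^d$}\label{def}

Let $V$ be the set of the $d$ axes. A \emph{coin} on $V$ is a unitary matrix $A$ on $\bigoplus_{j\in V}\CC^2$. The two components of a vector $\psi$ on the axis $j$ are written $\psi_j^1,\psi_j^2$. The walk acts on $\Psi:\ZZ^d\to\CC^{2d}$ by
\[
(U_A\Psi)_j^1(x)=(A\Psi(x+e_j))_j^1,\qquad (U_A\Psi)_j^2(x)=(A\Psi(x-e_j))_j^2 .
\]
The Fourier transform $\sum_x z^{-x}\Psi(x)$, with $|z_j|=1$, turns $U_A$ into multiplication by $D(z)A$, where $D(z)=\bigoplus_j\diag(z_j,z_j^{-1})$. The dimension of $\ker(D(z)A-I)$ takes one value $\mm(A)$ for almost all $z$. Thus $1$ is an eigenvalue of $U_A$ on $\ell^2$ if and only if $\mm(A)\ge1$, and we then call $A$ \emph{trapping}. Any other eigenvalue $\lambda$ is treated by passing to $\lambda^{-1}A$.

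We encode a pair $(\psi,\chi)\in\CC^{2d}\oplus\CC^{2d}$ by $2\times2$ matrices $M=(M_j)_{j\in V}$:
\begin{equation}\label{coord}
CM_jC^{T}=\begin{bmatrix}\chi_j^1&\psi_j^2\\ \psi_j^1&\chi_j^2\end{bmatrix},\qquad
C=\frac1{\sqrt2}\begin{bmatrix}1&-\ii\\1&\ii\end{bmatrix}.
\end{equation}
The Hermitian form $[M,M']=\langle\psi,\psi'\rangle-\langle\chi,\chi'\rangle$ is a sum over the axes. Expanding \eqref{coord} shows that on one axis
\begin{equation}\label{form}
[uf^T,u'f'^T]=\det(u,\bar u')\det(f,\bar f')\qquad(u,f,u',f'\in\CC^2).
\end{equation}
Put $\Lambda_A=\{(\psi,A\psi)\}$. These are exactly the maximal isotropic subspaces of the form. They satisfy $\Lambda_A^\perp=\Lambda_A$ and
\[
\rank(A-B)=2d-\dim(\Lambda_A\cap\Lambda_B).
\]
For $J\subset V$, let $X_J$ exchange the two directions of each axis in $J$. Then $\Lambda_{AX_J}$ arises from $\Lambda_A$ by transposing $M_j$ for $j\in J$.

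Put $z_j=(1+\ii t_j)/(1-\ii t_j)$ with $t_j$ real, and $s(t_j)=(1,t_j)^T$. The equation $D(z)\chi=\psi$ says that
\begin{equation}\label{sol}
M_j=s(t_j)f_j^T\quad\text{for some vector }f_j
\end{equation}
on every axis. A \emph{solution} for $A$ is a vector $\nu\in\Lambda_A\otimes\CC(t)$ satisfying \eqref{sol} on every axis. The solutions form a space $\NN(A)$ of dimension $\mm(A)$ over the field $\CC(t)$ of rational functions. Conjugation acts on the coefficients of a rational function. We write $\partial_j=\partial/\partial t_j$.

We use two operations on coins. A \emph{gauge transformation} maps $\Lambda_A$ by
\[
M_j\mapsto e^{\ii\vartheta_j}L_jM_jL_j'^{\,T},\qquad \vartheta_j\in\RR,\quad L_j,L_j'\in GL_2(\RR),\quad \det L_j\det L_j'=1 .
\]
It preserves the form and changes each $t_j$ by a real M\"obius map. It therefore sends coins to coins and preserves $\mm$, direct sums and ranks of differences.

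Next let $B'$ and $B''$ be coins on $S\cup\{o\}$ and $T\cup\{o\}$, where $S,T,\{o\}$ are disjoint. Assume that their $2\times2$ diagonal blocks at $o$ have norm less than $1$. Connect the two copies of $o$ by
\begin{equation}\label{glue}
\psi'_o=\chi''_o,\quad \psi''_o=X_{\{o\}}\chi'_o,\qquad\text{that is,}\qquad M''_o=M_o'^{\,T}\diag(1,-1).
\end{equation}
By the norm condition, these equations have a unique solution for each input on $S\cup T$. The output on $S\cup T$ has the same norm as the input. This defines a coin on $S\cup T$, said to be obtained by \emph{gluing}.

\section{Stationary amplitudes for an arbitrary coin}\label{amp}

As in \cite{kk}, a nonzero $\Psi$ with $U_A\Psi=\Psi$ is a \emph{stationary amplitude}. A nonzero measure $\mu$ is \emph{stationary} if some $\Psi$ satisfies $\|U_A^n\Psi(x)\|^2=\mu(x)$ for all $x$ and all $n\ge0$.

Call an axis $j$ \emph{active} if some solution has $\nu_j\ne0$. Let $F_j=\CC(t_k:k\ne j)$, and let $\NN_j$ be the space of $v\in\Lambda_A\otimes F_j$ that satisfy \eqref{sol} on all axes other than $j$.

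\begin{lemm}\label{active}
If $j$ is active, there is a nonzero real vector $\varrho_j\in F_j^2$ such that
\[
\{v_j:v\in\NN_j\}=\{u\varrho_j^T:u\in F_j^2\}.
\]
In particular, $\nu_j$ is a multiple of $s(t_j)\varrho_j^T$ for every solution $\nu$.
\end{lemm}

\begin{proof}
By \eqref{form}, the other axes contribute nothing to the form on $\NN_j$. The space on the left is therefore isotropic and has dimension at most $2$. Take a solution that is polynomial in $t_j$ and has $\nu_j=s(t_j)f(t_j)^T\ne0$. Its values at real $t_j=y$ lie in $\NN_j$, so
\[
(y'-y)\det\big(f(y),\overline{f(y')}\big)=0
\]
identically. Hence all $f(y)$ are multiples of one real vector $\varrho_j$. Two values of $y$ give two independent matrices of the form $u\varrho_j^T$.
\end{proof}

\begin{thm}\label{cube}
For every coin $A$, the space $\ker(U_A-I)\subset\ell^2$ is the closed span of the translates of the stationary amplitudes supported in $\{0,1\}^d$. The walk has a stationary probability measure if and only if $\lambda^{-1}A$ is trapping for some $\lambda$ with $|\lambda|=1$.
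\end{thm}

\begin{proof}
Let $\mm=\mm(A)\ge1$. Let $\omega$ be the exterior product of a basis of $\NN(A)$, scaled so that its coordinates are coprime polynomials. Fix $j$. By Lemma \ref{active}, $\NN(A)$ has a basis consisting of a basis of $\{v\in\NN_j:v_j=0\}$ and, if $j$ is active, one vector $v+t_jv'$ with $v,v'\in\NN_j$. By Gauss's lemma, $\omega$ has degree at most one in $t_j$. This holds for every $j$, so $\omega$ is multi-affine.

Contracting $\omega$ with constant $(\mm-1)$-covectors gives multi-affine solutions that span the kernel at almost every point. Multiplied by $\prod_j(1+z_j)$, they become multi-affine in $z$. They are then Fourier transforms of amplitudes supported on a unit cube. An eigenvector orthogonal to all their translates has a Fourier transform orthogonal to the kernel almost everywhere, so it is zero.

A normalized eigenvector gives a stationary probability measure. If $U_A$ has no eigenvalue, Wiener's theorem shows that the time average of $\|U_A^n\Psi(x)\|^2$ tends to $0$ for all $\Psi\in\ell^2$ and all $x$. No such measure exists in that case.
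\end{proof}

After a gauge transformation we may take $\varrho_j=s(r_j)$, where $r_j$ is a real rational function independent of $t_j$. A solution then has the form
\begin{equation}\label{shape}
\nu_j=c_j\,s(t_j)\,s(r_j)^T,\qquad c_j\in\CC(t),
\end{equation}
on the active axes. For two solutions with coefficients $c_j$ and $\tilde c_j$, isotropy reads
\begin{equation}\label{star}
\sum_{j\ \mathrm{active}}(t_j-t_j')\big(r_j(t)-r_j(t')\big)\,c_j(t)\,\overline{\tilde c_j(t')}=0 .
\end{equation}
Join two active axes $j,k$ if $r_j$ depends on $t_k$. The next lemma shows that this defines an undirected graph $G$. We write $N(j)$ for the set of neighbours of $j$, and $N[j]=N(j)\cup\{j\}$.

\begin{lemm}\label{edge}
If $r_j$ depends on $t_k$, then $k$ is active and $r_k$ depends on $t_j$. In this case there is $\rho\ne0$ such that $c_k=\rho c_j$ for every solution. The function $\rho$ is independent of $t_l$ for $l\notin N[j]\cup N[k]$, its argument is independent of $t_j$ and $t_k$, and $|\rho|^2\partial_jr_k=-\partial_kr_j$.
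\end{lemm}

\begin{proof}
Choose $\tilde c$ nonzero on every active axis. Let $t'$ differ from $t$ only in the coordinates $j,k$. Then \eqref{star} has at most two terms. This gives the first two assertions and the identity
\[
\rho(t)\overline{\rho(t')}=-\frac{(t_j-t'_j)(r_j(t)-r_j(t'))}{(t_k-t'_k)(r_k(t)-r_k(t'))}.
\]
The right side is real, which gives the statement on the argument. Letting $t'\to t$ gives $|\rho|^2$. If $l\notin N[j]\cup N[k]$, we may also let $t_l'$ differ from $t_l$. No new term appears in \eqref{star}, and the right side above does not change. So $\rho$ is independent of $t_l$.
\end{proof}

A \emph{block} on $V$ is a vector \eqref{shape}, with real rational $r_j$ and all $c_j\ne0$, that satisfies \eqref{star} with $\tilde c=c$ and has a connected graph. The values of any vector satisfying \eqref{star} span an isotropic space. It is thus a solution for some coin, and the preceding results apply to it.

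\begin{lemm}\label{span}
The values of a block $\nu$ span $\Lambda_B$ for a coin $B$, and $\mm(B)=1$.
\end{lemm}

\begin{proof}
Put $e=(0,1)^T$. At a generic point use the basis $s(t_j)s(r_j)^T$, $es(r_j)^T$, $s(t_j)e^T$, $ee^T$ on the axis $j$. The vector $\nu$ has only first coordinates. The vector $\partial_k\nu$ has no fourth coordinates, and its second coordinate is nonzero exactly on the axis $k$. For an edge $kl$, the fourth coordinate of $\partial_k\partial_l\nu$ is nonzero exactly on $k$ and $l$. Taking the edges of a spanning tree, we find $1+|V|+(|V|-1)$ independent vectors in the span. So the span is maximal isotropic. Lemma \ref{edge} and connectedness give $\mm(B)=1$.
\end{proof}

We call these coins and their gauge transforms \emph{critical}.

\begin{lemm}\label{reduce}
For every coin $A$ there are a partition $V=V_0\sqcup\dots\sqcup V_n$, with $V_0$ possibly empty, and a coin $B=B_0\oplus\dots\oplus B_n$ along it, such that $B_1,\dots,B_n$ are critical and $\rank(A-B)\le n-\mm(A)$.
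\end{lemm}

\begin{proof}
Let $V_0$ consist of the inactive axes, and let $V_1,\dots,V_n$ be the components of $G$. By Lemma \ref{edge}, every solution is a combination $\sum_i\gamma_i\nu^{(i)}$ of fixed vectors, where $\nu^{(i)}$ is supported on $V_i$ and depends only on $t_{V_i}$. Taking $t'=t$ outside $V_i$ in \eqref{star} shows that $\nu^{(i)}$ is a block. Let $B_i$ be its coin, and put
\[
W=\Lambda_{B_1}\oplus\dots\oplus\Lambda_{B_n},\qquad Q=W/(W\cap\Lambda_A).
\]
The linear relations among the images of the $\nu^{(i)}$ in $Q\otimes\CC(t)$ are exactly the solutions for $A$. These images therefore span a space of dimension $n-\mm(A)$. Some solution has all $\gamma_i\neq0$, so the image of each $\nu^{(i)}$ lies in the span of the others. Those do not involve $t_{V_i}$. Hence their span contains the images of all values of $\nu^{(i)}$, and thus the image of $\Lambda_{B_i}$. It follows that $\dim Q=n-\mm(A)$.

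The space $\Lambda_A\cap W^\perp$ has dimension $2d-\dim Q$ and meets $W$ in $\Lambda_A\cap W$. So $W+(\Lambda_A\cap W^\perp)$ is isotropic of dimension $2d$, and equals some $\Lambda_B$. Since it contains $W$, the unitary $B$ splits as claimed. Since it contains $\Lambda_A\cap W^\perp$, we have $\rank(A-B)\le\dim Q$.
\end{proof}

\section{Classification of trapping coins}\label{class}

Let $\Gamma$ be a connected multigraph with edge set $V$, and orient its edges. Identify the directions $1,2$ of the axis $e$ with the arc $e$ and its reverse. The Grover walk on $\Gamma$ is the matrix
\[
(W_\Gamma\psi)(a)=\frac{2}{\deg v}\sum_{b\text{ ends at }v}\psi(b)-\psi(\bar a),
\]
where $v$ is the origin of the arc $a$ and $\bar a$ is its reverse. Thus $\chi=W_\Gamma\psi$ means that $\chi(a)+\psi(\bar a)$ depends only on $v$, and that $\chi(a)-\psi(\bar a)$ sums to zero over the arcs leaving $v$. By \eqref{coord}, $\Lambda_{W_\Gamma}$ consists of the $M$ with
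\begin{equation}\label{grov}
CM_e=\begin{bmatrix}p(\operatorname{tail}e)&q_e^-\\ p(\operatorname{head}e)&q_e^+\end{bmatrix},\qquad
\sum_{\operatorname{head}e=v}q_e^+=\sum_{\operatorname{tail}e=v}q_e^-\quad\text{for all }v,
\end{equation}
where $p$ is a function on the vertices.

The \emph{basic} coins on $V$ are those of the following four types.
\begin{itemize}
\item[(O)] $\bar B=X_VBX_V$ and $\det B=-1$. In a suitable fixed basis, these are the real orthogonal matrices of determinant $-1$.
\item[(S)] $B=(R\oplus R^{-1})X_{\{o\}}$, where $o\in V$, an arbitrary unitary $R$ acts on $(\psi^1_j)_j$, and $R^{-1}$ acts on $(\psi_j^2)_j$.
\item[(C)] $B$ permutes the $2|V|$ directions in a single cycle, with phase factors whose product is $1$.
\item[(G)] $B=W_\Gamma X_J$, where $J$ is the complement of a spanning tree of $\Gamma$.
\end{itemize}
A coin is \emph{elementary} if it is obtained from basic coins by finitely many gauge transformations and gluings.

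\begin{lemm}\label{suff}
Every elementary coin is trapping.
\end{lemm}

\begin{proof}
(O) If $\bar B=X_VBX_V$, then $D(z)B$ has the same symmetry, so its non-real eigenvalues come in conjugate pairs. The multiplicities of $1$ and $-1$ then have the same parity. Hence $\mm(B)$ is odd if and only if $\det B=-1$.

(S) For any $w\in\CC^V$, the matrices
\begin{equation}\label{stype}
CM_jC^T=\big((Rw)_j,\ w_j\big)^T(1,\ z_o)
\end{equation}
define a vector of $\Lambda_{R\oplus R^{-1}}$. Choose $w\ne0$ solving the $|V|-1$ equations $w_j=z_j(Rw)_j$ for $j\ne o$. After $M_o$ is transposed, \eqref{sol} holds on every axis.

(C) The matrix $D(z)B$ is again of type (C), so it has the eigenvalue $1$.

(G) Choose $p\ne0$ with $p(\operatorname{head}e)=z_e\,p(\operatorname{tail}e)$ on the tree. Choose a circulation $\varphi$ on $\Gamma$ with $\varphi_e=t_e$ for $e\in J$. Put $q_e^-=\varphi_e\,p(\operatorname{tail}e)$ and $q_e^+=\varphi_e\,p(\operatorname{head}e)$ in \eqref{grov}. After the $M_e$ with $e\in J$ are transposed, \eqref{sol} holds on every axis.

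It remains to glue two trapping coins $B',B''$. If $o$ is inactive for one of them, extend a solution for that coin by zero. Otherwise let $\varrho',\varrho''$ be the vectors of Lemma \ref{active} at $o$. That lemma provides vectors over $\CC(t_S,t_T)$ which satisfy \eqref{sol} away from $o$ and have
\[
M_o'=\diag(1,-1)\varrho''\varrho'^{\,T},\qquad M_o''=\varrho'\varrho''^{\,T}.
\]
They obey \eqref{glue}, so they give a solution for the glued coin. It is nonzero, because zero input forces $M'_o=0$.
\end{proof}

We now show that every critical coin is elementary. Fix a block $\nu$. By the proof of Theorem \ref{cube}, we may scale it to be multi-affine. Then $c_j$ is independent of $t_j$, and $r_j$ is a M\"obius function of each $t_k$ with $k\in N(j)$. We work on a small open box where the relevant nonzero functions do not vanish, and put
\[
\theta_j=\arg c_j,\qquad K_{jk}=|c_j|^2\partial_kr_j,\qquad a_{lk}=\partial_l(\theta_k-\theta_l).
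\]
The entries of $K$ and $a$ are real rational functions, and $K_{jk}\ne0$ exactly on the edges of $G$.

\begin{lemm}\label{local}
The following relations hold.
\begin{itemize}
\item[\rm(R1)] $K_{jk}=-K_{kj}$, and $a_{jk}=0$ for adjacent $j,k$.
\item[\rm(R2)] If a path from $j$ to $k$ avoids $N[l]$, then $c_k/c_j$ is independent of $t_l$, and $a_{lj}=a_{lk}$.
\item[\rm(R3)] $K_{jk}a_{lk}+K_{jl}a_{kl}=0$ for every induced path $k-j-l$.
\item[\rm(R4)] $K_{jk}\,\partial_l\log|c_k/c_j|=K_{jl}\,\partial_k\log|c_l/c_j|$ for every such path.
\item[\rm(R5)] $a_{lk}|c_k|^2$ is independent of $t_l$.
\end{itemize}
\end{lemm}

\begin{proof}
(R1) and (R2) follow from Lemma \ref{edge}. Put $t'=t-\varepsilon\xi$ in \eqref{star}. The term of order $\varepsilon^3$ in the imaginary part gives
\[
\sum_{j,k,l}K_{jk}(\partial_l\theta_j)\,\xi_j\xi_k\xi_l=0 .
\]
The coefficient of $\xi_j\xi_k\xi_l$, together with (R1), gives (R3). For (R4), differentiate $\partial_kr_j=-|c_k/c_j|^2\partial_jr_k$ in $t_l$, on which $r_k$ does not depend, and use $\partial_l\partial_kr_j=\partial_k\partial_lr_j$. Finally, $a_{lk}|c_k|^2=\operatorname{Im}(\bar c_k\partial_lc_k)$ and $c_k$ is affine in $t_l$, which gives (R5).
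\end{proof}

For $S\subset V$, let $\bd S$ be the set of vertices of $S$ that have a neighbour outside $S$. We say that $S$ has \emph{rank one} if the submatrix $K_{S,V\setminus S}$ does. We call $S$ \emph{shielded} if the ratios $c_m/c_{m'}$, with $m,m'\in S$, are independent of $t_v$ whenever $v\notin S$ has no neighbour in $S$. By (R2), connected sets are shielded.

\begin{lemm}\label{cut}
Let $V=S\sqcup T$ with $|S|,|T|\ge2$. If $S$ has rank one and both $S$ and $T$ are shielded, then the coin of $\nu$ is obtained by gluing critical coins on $S\cup\{o\}$ and $T\cup\{o\}$.
\end{lemm}

\begin{proof}
By the rank condition, every vertex of $\bd S$ is adjacent to every vertex of $\bd T$. Fix $m_0\in\bd S$, $j_0\in\bd T$ and a generic point $t^0$. Put
\[
p(t_S)=r_{j_0}(t_S,t_T^0),\qquad q(t_T)=r_{m_0}(t^0_S,t_T).
\]
Since $p$ is a M\"obius function of $t_{m_0}$, it can replace $t_{m_0}$ as a coordinate. So a rational function whose $t_S$-gradient is parallel to $\nabla p$ is a rational function of $(t_T,p)$.

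\emph{Step 1: for $j\in T$, $r_j$ is a function of $(t_T,p)$.} For $m,m'\in\bd S$, the ratio
\begin{equation}\label{ratio}
\frac{K_{jm}}{K_{jm'}}=\frac{\partial_mr_j}{\partial_{m'}r_j}=\Big|\frac{c_m}{c_{m'}}\Big|^2\frac{\partial_jr_m}{\partial_jr_{m'}}
\end{equation}
is the same for all $j\in\bd T$. By the middle expression it involves no $t_j$ with $j\in\bd T$. By the last expression and shielding it involves no other variable of $T$. Hence all the $t_S$-gradients are parallel to $\nabla p$. The same holds with $S,p$ and $T,q$ exchanged.

\emph{Step 2: for $j,k\in T$, $c_k/c_j$ is a function of $(t_T,p)$.} First let $j,k\in\bd T$. Then
\[
|c_k/c_j|^2=(K_{km_0}/K_{jm_0})\,(\partial_{m_0}r_j/\partial_{m_0}r_k)
\]
is such a function by Step 1. The argument of $c_k/c_j$ is independent of $t_S$ by (R1) and shielding.

Next let $jk$ be an edge in $T$ with $k\notin\bd T$. Then $|c_k/c_j|^2=-\partial_kr_j/\partial_jr_k$ is again a function of $(t_T,p)$. For $m\in S$ we have
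\[
\partial_m(\theta_k-\theta_j)=-K_{jm}\,a_{km}/K_{jk},
\]
by (R3) if $m$ is adjacent to $j$ and by (R2) otherwise. By shielding, $a_{km}$ is the same for all $m\in S$. So this gradient is parallel to $\nabla p$. Every vertex of $T$ is joined to $\bd T$ by such edges, which completes the step.

\emph{Step 3.} We can now write $\nu=(\gamma_S\,\nu_S(t_S,q),\ \gamma_T\,\nu_T(t_T,p))$ with rational scalars $\gamma_S,\gamma_T$. In \eqref{star}, let $t_T$ and $t_T'$ differ from $t_T^0$ only in the coordinate $j_0$. Only the term $j_0$ survives on $T$. On this line $r_{j_0}=p$, and $t_{j_0}$ is a real M\"obius function of $q$. After rescaling $\nu_S$ by a rational function of $(t_S,q)$, we get
\[
[\nu_S,\nu_S']=\varepsilon_S(p-p')(q-q'),\qquad\varepsilon_S=\pm1,
\]
where primes denote values at the second point. The same holds for $T$. Then \eqref{star} becomes $\varepsilon_S\gamma_S\bar\gamma_S'+\varepsilon_T\gamma_T\bar\gamma_T'=0$. So $\varepsilon_S=-\varepsilon_T$, and $\gamma_S/\gamma_T$ is a constant phase, which we absorb into $\nu_S$. Changing the sign of $p$ if needed, we have $\varepsilon_S=-1$.

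Adjoin $M'_o=s(q)s(p)^T$ to $\nu_S$, with $q$ as the new variable. Adjoin $M_o''=s(p)s(-q)^T$ to $\nu_T$, with $p$ as the new variable. Both vectors satisfy \eqref{star}. Their graphs are the connected subgraphs of $G$ induced on $S\cup\{j_0\}$ and $T\cup\{m_0\}$, so both are blocks.

The functions $1,p,q,pq$ are linearly independent. Hence the span of each block projects onto all $2\times2$ matrices at $o$. By isotropy, it contains no nonzero vector supported on $o$, which is the norm condition for gluing. Finally, \eqref{glue} holds. So $\nu$ is a solution for the glued coin, and Lemma \ref{span} identifies this coin with that of $\nu$.
\end{proof}

Call a block \emph{irreducible} if Lemma \ref{cut} applies to no partition. In an irreducible block the following holds.
\begin{itemize}
\item[($\dagger$)] A connected set of rank one, whose complement is connected and has at least two vertices, is a single vertex.
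\end{itemize}
The next argument resembles the treatment of claws in \cite{gl}.

\begin{lemm}\label{twin}
In an irreducible block, let $N(m)=N(m')=N$ and $v\notin N$. If $N(v)\ne N$, then $a_{vm}=a_{vm'}$.
\end{lemm}

\begin{proof}
Suppose that $a_{vm}\ne a_{vm'}$. Let $S$ be the component of $G-N$ containing $v$; it contains neither $m$ nor $m'$. By (R2), any $u\in S$ with $a_{um}\ne a_{um'}$ is adjacent to all of $N$. If $u\in S$ is adjacent to $j\in N$, then (R2) and (R3) give
\[
a_{um'}-a_{um}=K_{ju}\lambda_j,\qquad \lambda_j=a_{mv}/K_{jm}-a_{m'v}/K_{jm'} .
\]
Taking $u=v$ shows that all $\lambda_j$ are nonzero. So the left side is nonzero for every $u\in\bd S$. Each such $u$ is then adjacent to all of $N$, and the formula shows that $S$ has rank one. The complement of $S$ is connected through $m$. By ($\dagger$), $S=\{v\}$. Hence $N(v)=N$, a contradiction.
\end{proof}

A nonempty proper vertex set $S$ of a connected graph is \emph{thin} if all vertices of $\bd S$ have the same neighbours outside $S$. It is a \emph{split} if, in addition, $S$ and its complement both have at least two vertices. Every connected graph on four vertices has a split. A connected graph with at least five vertices and no split is \emph{prime}.

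A prime graph has no cut vertex, and hence no vertex of degree one. It has no twins, that is, no two vertices with the same neighbours among the other vertices. It follows that both sides of a bipartite prime graph have at least three vertices.

Local complementation at $v$ complements the subgraph induced on $N(v)$. We use the following results of Bouchet \cite{bou}; see also \cite[Section 4]{tra}. Local complementation preserves primality. By local complementations, a prime graph on five vertices can be turned into the $5$-cycle, and a larger prime graph can be turned into a graph $H$ with a vertex $u$ such that $H-u$ is prime.

The next lemma is a homogeneous version, for all prime graphs, of the uniqueness of Naji solutions studied in \cite{tra}, where this induction is also used.

\begin{lemm}\label{rigid}
Let $H$ be prime with adjacency matrix $(e_{jk})$. Let $b$ be an $\FF_2$-valued function on ordered pairs of distinct vertices such that, for all distinct $j,k,l$,
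\begin{equation}\label{triple}
\sum_{\mathrm{cyclic}}e_{kl}\big(b(j,k)-b(j,l)\big)=0 .
\end{equation}
\begin{itemize}
\item[\rm(a)] If $b$ vanishes on all pairs avoiding a vertex $u$, then $b(u,k)=\alpha$ and $b(k,u)=e_{ku}\gamma$ for constants $\alpha,\gamma$.
\item[\rm(b)] In general, $b(j,k)=\alpha_j+e_{jk}\gamma_k$ for some $\alpha_j,\gamma_k$.
\item[\rm(c)] Read \eqref{triple} over $\RR$, possibly with the signs of some terms changed. Suppose that, for some choice $\varepsilon_{jk}=\pm e_{jk}$, all functions $\alpha_j+\varepsilon_{jk}\gamma_k$ solve this system. Then {\rm(a)} and {\rm(b)} hold for it, with $\varepsilon$ in place of $e$.
\end{itemize}
\end{lemm}

\begin{proof}
(a) Put $p_k=b(u,k)$, $q_k=b(k,u)$ and $n_k=e_{ku}$. The triples containing $u$ give
\[
e_{kl}(p_k+p_l)=n_kq_l+n_lq_k .
\]
Suppose that $p$ has two nonempty level sets $P,P'$, named so that $|P|\ge2$. On $P$ the vectors $n$ and $q$ are linearly dependent. The adjacency vector on $P$ of any vertex in $P'\cup\{u\}$ is a combination of them. So $P$ is a split, which is impossible. Hence $p$ is constant, and then $q$ is a multiple of $n$.

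(b) Take a vector space over $\FF_2$ with basis $(\xi_k)$. Put
\[
\eta_k=\sum_je_{jk}\xi_j,\qquad \tau_k=\sum_{j\ne k}b(j,k)\xi_j,\qquad \Pi_k=\operatorname{span}(\xi_k,\eta_k).
\]
Then \eqref{triple} says that $\sum_k\xi_k\wedge\eta_k\wedge\tau_k=0$. The conclusion says that there is one vector $\tau$ with $\tau_k\in\tau+\Pi_k$ for all $k$. Both statements depend only on the planes $\Pi_k$ and on $\tau_k$ modulo $\Pi_k$.

Replace $\xi_v$ by $\xi_v+\eta_v$ and complement locally at $v$. This replaces $\eta_k$ by $\eta_k+\xi_k$ for $k\in N(v)$ and leaves the other $\eta_k$ unchanged. All planes are preserved, so (b) is invariant under local complementation.

For the $5$-cycle there are $20$ unknowns and $10$ equations. The equation of the path $k-1,k,k+1$ is the only one containing $b(k+1,k)$, and the other five equations have disjoint unknowns. So the solution space has dimension $10$. The listed functions are solutions and also form a space of dimension $10$.

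For a larger graph we may assume that $H-u$ is prime. By induction, we can subtract a listed function so that $b$ vanishes on all pairs avoiding $u$. Now apply (a).

(c) The rank of an integer matrix cannot increase modulo $2$. So the real solution space has dimension at most that of the binary one. The real space of listed functions has dimension at least that of the binary one. Hence the two real spaces coincide, in both (a) and (b).
\end{proof}

\begin{lemm}\label{prime}
Let $Y\subset V$ induce a prime graph $H$. There is a partition $Y=Y_1\sqcup Y_0$ such that, for distinct non-adjacent $l,k\in Y$, we have $a_{lk}\ne0$ exactly when $l\in Y_1$. Either one part is empty, or $H$ is bipartite with sides $Y_1,Y_0$. If $Y_1\ne\emptyset$, then:
\begin{itemize}
\item[\rm(i)] When $Y_0=\emptyset$, there are positive functions $\alpha_k$ such that, in $H$, $|a_{lk}|=\alpha_l$ for $k\notin N[l]$ and $|K_{jk}/K_{jk'}|=\alpha_k/\alpha_{k'}$ for $k,k'\in N(j)$.
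\item[\rm(ii)] When $Y_0\ne\emptyset$, every induced cycle $k_1j_1\dots k_nj_n$ of $H$ with $k_i\in Y_1$ satisfies $\prod_iK_{j_ik_i}/K_{j_ik_{i+1}}=(-1)^n$.
\item[\rm(iii)] In both cases, $|c_k/c_{k'}|$ is independent of $t_l$ for $l\in Y$ and $k,k'\in Y\setminus N[l]$.
\end{itemize}
\end{lemm}

\begin{proof}
By (R1)--(R3), the indicator of $a_{jk}\ne0$ solves \eqref{triple} over $\FF_2$. So it equals $\alpha_j+e_{jk}\gamma_k$. It vanishes on edges, so $\alpha$ is constant on each neighbourhood. This gives the partition.

(i) Put $b(j,k)=\log|K_{jk}|$ on edges and $b(j,k)=\log|a_{jk}|$ otherwise. At each point, $b$ solves \eqref{triple} over $\RR$ by (R1)--(R3). Lemma \ref{rigid}(c) gives (i). In this case (iii) follows from (R5).

(ii) By (R3), the $i$th factor is $-a_{k_ik_{i+1}}/a_{k_{i+1}k_i}$. By (R2), $a_{k_ik_{i+1}}=a_{k_ik_{i-1}}$. So the product is $(-1)^n$.

It remains to prove (iii) when $Y_0\neq\emptyset$. Induced cycles generate the cycle space. So (ii) gives, at each point, $K_{jk}=\varepsilon_{jk}\beta_j\beta_k$ with $\beta_j>0$ and $\varepsilon_{jk}=-\varepsilon_{kj}=\pm e_{jk}$. Put $b(l,k)=\beta_l^{-1}\partial_l\log|c_k|$. By (R2), $b(l,j)=b(l,k)$ for each edge $jk$ avoiding $N[l]$. By (R4), each induced path $k-j-l$ gives
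\[
\varepsilon_{jk}\big(b(l,k)-b(l,j)\big)=\varepsilon_{jl}\big(b(k,l)-b(k,j)\big).
\]
As $H$ has no triangles, these equations are a signed form of \eqref{triple}. All functions $\alpha_j+\varepsilon_{jk}\gamma_k$ solve them. By Lemma \ref{rigid}(c), $b(l,k)$ is the same for all $k\notin N[l]$, which is (iii).
\end{proof}

\begin{lemm}\label{dich}
If a block is irreducible and $a$ is not identically zero, then $G$ is a star or is prime.
\end{lemm}

\begin{proof}
By (R1) and (R2), there is an induced path $k-j-l$ with $a_{lk}\ne0$. By (R3), also $a_{kl}\neq0$. Partition $V$ into thin sets $V_i$ so that $k,j,l$ lie in different parts, using as few parts as possible. The partition into single vertices shows that this can be done.

Between two boundaries $\bd V_i$ and $\bd V_{i'}$, either all edges are present or none is. So all \emph{transversals}, meaning choices of one vertex from each $\bd V_i$, induce the same connected graph $H$. If $H$ had a split, one side would contain at most one of the three marked parts, and we could merge that side into a single thin set. Hence $H$ is either the path $k-j-l$ or a prime graph.

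\emph{Case 1: $H$ is the path.} Let $N$ be the boundary of the middle part. Let $S$ be the component of $G-N$ containing $k$. For $u\in\bd S$ and $j'\in N$, (R2) and (R3) give
\[
K_{j'u}=-K_{j'l}\,a_{ul}/a_{lk}.
\]
So $S$ has rank one. Its complement is connected through $l$, and ($\dagger$) gives $S=\{k\}$. Thus $N(k)=N$, and likewise $N(l)=N$.

Now let $S$ be the set of vertices reachable from $k$ by steps $m\to m'$ with $N(m')=N$ and $a_{mm'}\ne0$. It contains $k$ and $l$. For each step, (R3) gives
\[
K_{j'm}/K_{j'm'}=-a_{mm'}/a_{m'm}\qquad(j'\in N),
\]
so $S$ has rank one.

Let $v\notin S\cup N$. Then $a_{vm}=a_{vm'}$: both vanish if $N(v)=N$, and otherwise Lemma \ref{twin} applies. Thus $\theta_m-\theta_{m'}$ is independent of $t_v$. So are $a_{mm'}$ and $a_{m'm}$, which are its derivatives up to sign. By \eqref{ratio}, so is $|c_m/c_{m'}|$. Hence $S$ is shielded. Its complement is shielded because $\bd S=S$. Irreducibility forces $|V\setminus S|=1$, so $G$ is a star.

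\emph{Case 2: $H$ is prime.} Consider two transversals that differ only in the part $i$, where they contain $m$ and $m'$.

They give the same partition of $H$ in Lemma \ref{prime}. Indeed, the two partitions agree at every vertex of $H-i$ that has a non-neighbour in $H-i$. Such a vertex exists because $H$ has no twins. If $H$ is bipartite, there is one on each side. Since some transversal contains $k,j,l$, we have $Y_1\ne\emptyset$ for all transversals.

We claim that $K_{mu}/K_{m'u}$ is the same for all neighbours $u$ of $m$ in the transversal. Suppose first that $Y_0=\emptyset$. Divide the values of $K$ on edges and of $a$ on non-edges in one transversal by those in the other. By (R1)--(R3), the signs of these quotients solve \eqref{triple} over $\FF_2$, and the logarithms of their absolute values solve it over $\RR$. Both solutions vanish on pairs avoiding $i$. Lemma \ref{rigid}(a) and (c) give the claim.

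If $Y_0\ne\emptyset$, the quotients on edges have alternating product $1$ around each induced cycle, by Lemma \ref{prime}(ii), and hence around each cycle. They equal $1$ on the connected graph $H-i$. The claim follows again.

Since $i$ has at least two neighbours in $H$, varying the other representatives shows that $V_i$ has rank one. Since $H-i$ is connected, so is $V\setminus V_i$. By ($\dagger$), each component of the subgraph on $V_i$ is a single vertex. So all vertices of $V_i$ have the same neighbourhood $N$.

We show that $V_i$ is shielded. Let $m,m'\in V_i$ and $v\notin V_i\cup N$. If $v$ is not adjacent to all of $N$, then $c_m/c_{m'}$ is independent of $t_v$ by (R2). Otherwise $v$ lies in the boundary of its part, because $N$ meets two parts. Also $N(v)\ne N$, because $H$ has no twins. By Lemma \ref{twin}, $a_{vm}=a_{vm'}$, so the argument of $c_m/c_{m'}$ is independent of $t_v$.

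If $Y_0=\emptyset$, this common value is nonzero, and (R5) shows that $|c_m/c_{m'}|$ is independent of $t_v$. If $Y_0\ne\emptyset$, take a representative $u$ of a third part on the same side of $H$ as $v$. Lemma \ref{prime}(iii), applied to $|c_m/c_u|$ and $|c_{m'}/c_u|$, gives the same conclusion.

So $V_i$ is shielded, and irreducibility forces $|V_i|=1$. Thus $G=H$.
\end{proof}

\begin{lemm}\label{basic}
The coin $B$ of an irreducible block is a gauge transform of a basic coin. The type is {\rm(O)} if $a=0$. If $a\neq0$, it is {\rm(S)} when $G$ is a star, and {\rm(C)} or {\rm(G)} when $G$ is prime.
\end{lemm}

\begin{proof}
If $a=0$, all differences $\theta_k-\theta_j$ are constant. After constant phase changes, $\nu$ is a multiple of a real vector. Then $\Lambda_B$ is invariant under conjugation of the $M_j$, which means $\bar B=X_VBX_V$. As $\mm(B)=1$ is odd, the proof of Lemma \ref{suff} gives $\det B=-1$.

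Let $G$ be a star with centre $o$. Each $r_j$ with $j\ne o$ is a M\"obius function of $t_o$, and a gauge transformation makes $r_j=t_o$. Put $u_o=r_o$ and $u_j=t_j$ for $j\neq o$. Dividing \eqref{star} by $t_o-t_o'$ gives $\sum_j(u_j-u_j')c_j\bar c_j'=0$. So the two families of vectors
\[
w(t)=\big((1+\ii u_j)c_j\big)_j\qquad\text{and}\qquad \big((1-\ii u_j)c_j\big)_j
\]
have the same inner products. The second therefore equals $Rw(t)$ for a constant unitary $R$. Then $\nu$ is a multiple of the vector \eqref{stype} with $M_o$ transposed. By Lemma \ref{span}, $B$ has type (S).

By Lemma \ref{dich}, we may now assume that $G$ is prime and $a\ne0$. Apply Lemma \ref{prime} with $Y=V$.

\emph{Step 1: the scalar factors.} Write $\nu_k=g_k\,s(t_k)\varrho_k^T$, where $\varrho_k=(\varrho_k^0,\varrho_k^1)^T$ is a coprime pair of real polynomials with ratio $r_k$. Then $g_k$ is a multi-affine polynomial in the $t_l$ with $l\notin N[k]$. Homogenize it to a multilinear form in the corresponding vectors $s(t_l)$.

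By Lemma \ref{prime}(iii) and unique factorization, the irreducible factor of $g_k$ that contains $s(t_l)$ is the same for all $k\notin N[l]$, up to constants and conjugation. Call it $h_l$. If $h_l$ also contained $s(t_{l'})$, we would have $N[l']\subset N[l]$, and by symmetry equality. Then $l,l'$ would be twins. So $h_l$ is a linear form in $s(t_l)$. It is a multiple of a real form exactly when $l\in Y_0$, since $a_{lk}=\pm\partial_l\arg h_l$.

Put $w_l^\pm=1\pm\ii t_l$. By a gauge transformation we move the root of $h_l$ to $\pm\ii$ for $l\in Y_1$, and to $\infty$ for $l\in Y_0$. Then
\[
g_k=\mathrm{const}\cdot\prod_{l\in Y_1\setminus N[k]}w_l^{\pm},\qquad |a_{lk}|=\frac1{1+t_l^2}\quad(l\in Y_1\setminus N[k]).
\]

\emph{Step 2: the functions $r_j$ with $N(j)\subset Y_1$.} For such $j$ and $k,k'\in N(j)$ we have
\[
|\partial_kr_j/\partial_{k'}r_j|=\alpha_k/\alpha_{k'},
\]
by Lemma \ref{prime}(i) if $Y_0=\emptyset$ and by (R3) otherwise. Here $\alpha_k=(1+t_k^2)^{-1}$, unless $k$ is adjacent to all other vertices. There is at most one such vertex $o$, and only when $Y_0=\emptyset$. Every $j\ne o$ has a neighbour $k\ne o$, and $\alpha_o=\alpha_k|\partial_or_j/\partial_kr_j|$ is independent of $t_j$. So $\alpha_o$ depends only on $t_o$.

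Put $\tau_k=\int\alpha_k\,dt_k$, with $\tau_k=\arctan t_k$ for $k\ne o$. Then $r_j$ is locally a function of a sum $\sigma_j=\sum_{k\in N(j)}\pm\tau_k$. Varying one $t_k$ with $k\ne o$ shows that $r_j$ is a real M\"obius function of $\tan\sigma_j$. If $o$ exists, varying $t_o$ then shows that $\tan\tau_o$ is an increasing M\"obius function of $t_o$. A gauge transformation, which changes no $g_k$, makes it equal to $t_o$.

Choosing the sign of $\sigma_j$ suitably, we can make $r_j=\tan\sigma_j$ by a gauge transformation that fixes $t$. Then $(1+\ii r_j)/(1-\ii r_j)=\prod_{k\in N(j)}z_k^{\pm1}$, and so
\[
C\varrho_j=\mathrm{const}\cdot\Big(\prod_{k\in N(j)}w_k^{\mp},\ \prod_{k\in N(j)}w_k^{\pm}\Big)^T .
\]
Call the $2^{|Y_1|}$ products $\prod_{l\in Y_1}w_l^\pm$ \emph{monomials}. They are linearly independent.

\emph{Step 3: the case $Y_0=\emptyset$.} By \eqref{coord}, every component of $\psi(t)$ and of $\chi(t)=B\psi(t)$ is a nonzero multiple of a monomial. The values of $\psi$ span $\CC^{2|V|}$, so its components use distinct monomials. Hence each row of $B$ has one nonzero entry, and $B$ is a permutation matrix with phases. The restriction of $\psi$ to any cycle of the permutation solves $D(z)B\psi=\psi$. As $\mm(B)=1$, there is only one cycle, and its phases have product $1$. This is type (C).

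\emph{Step 4: the case $Y_0\ne\emptyset$.} Let $k\in Y_1$ and $j\in N(k)$. By (R1),
\[
(\varrho_k^0)^2\,\partial_jr_k=-|c_j|^2\,\partial_kr_j/|g_k|^2 .
\]
The left side depends only on $t_{Y_0}$ and the right side only on $t_{Y_1}$, so both are constant. Hence $r_k$ is a function of a real linear form $\varphi_k(t_{Y_0})$. Varying one variable shows that this function is M\"obius. After a gauge transformation and a choice of sign, $r_k=\varphi_k$. Put $\varphi_j=t_j$ for $j\in Y_0$.

Let $M_e=\nu_e$ for $e\in Y_1$ and $M_e=\nu_e^T$ for $e\in Y_0$. In both cases
\[
CM_e=\kappa_e\,(P_e,Q_e)^T(1,\varphi_e),
\]
with distinct monomials $P_e,Q_e$ and a constant $\kappa_e$. A phase and a diagonal gauge matrix make $\kappa_e=1$, at the cost of rescaling $\varphi_e$. Now \eqref{star} reads
\[
\sum_e\big(\varphi_e(t)-\varphi_e(t')\big)\Big(Q_e(t)\overline{Q_e(t')}-P_e(t)\overline{P_e(t')}\Big)=0 .
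\]
Let $\Gamma$ have the occurring monomials as vertices and the edges $e:P_e\to Q_e$. Set $t'_{Y_0}=0$. Linear independence of the monomials shows that $\varphi$ is a circulation on $\Gamma$. So $M$ satisfies \eqref{grov}, and $B=W_\Gamma X_{Y_0}$ by Lemma \ref{span}. The graph $\Gamma$ is connected because $\mm(B)=1$.

An edge $k\in Y_1$ changes only the factor $w_k^\pm$, so the edges in $Y_1$ form a forest. The values of $\varphi$ on $Y_0$ are arbitrary, so each edge in $Y_0$ closes a cycle with this forest. Thus $Y_1$ is a spanning tree, and $B$ has type (G).
\end{proof}

\begin{thm}\label{main}
For every $d\ge1$ and every coin $A\in U(2d)$,
\[
\mm(A)=\max\{\,n-\rank(A-B)\,\}.
\]
The maximum is over all $n\geq 0$, all partitions $V=V_0\sqcup\dots\sqcup V_n$ of the axes with $V_0$ possibly empty, and all coins $B=B_0\oplus\dots\oplus B_n$ with $B_1,\dots,B_n$ elementary. It is attained with $B_1,\dots,B_n$ critical.

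In particular, $U_A$ has a finitely supported stationary amplitude if and only if $\rank(A-B)<n$ for some such $B$. It has a stationary probability measure if and only if this holds for $\lambda^{-1}A$ with some $|\lambda|=1$.
\end{thm}

\begin{proof}
By Lemma \ref{suff}, $\mm(B)\ge n$. Every vector of $\ker(D(z)B-I)\cap\ker(A-B)$ lies in $\ker(D(z)A-I)$. So $\mm(A)\ge n-\rank(A-B)$.

Every critical coin is elementary, by induction on the number of axes. If its block is irreducible, Lemma \ref{basic} applies. Otherwise Lemma \ref{cut} obtains it, up to gauge, by gluing two critical coins with fewer axes. Lemma \ref{reduce} now gives equality. The last two statements follow from Theorem \ref{cube}.
\end{proof}

\section{Examples}\label{ex}

The coins of type (O) on one axis are the \emph{flips}
\[
F=\begin{bmatrix}0&e^{\ii\vartheta}\\ e^{-\ii\vartheta}&0\end{bmatrix}.
\]
Gauge transformations without phases preserve type (O), since they preserve the reality of $\Lambda_B$ and the parity of $\mm(B)$. The gauge transforms of type (O) coins on $n$ axes are therefore their conjugates by matrices $\bigoplus_je^{\ii\vartheta_j}I_2$. We write $O_n$ for any such coin. Lemma \ref{cut} needs four axes and a prime graph needs five. So the critical coins on at most three axes have type (O) or (S) up to gauge, and type (S) is needed only on three axes.

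\begin{exa}
For $d=2$, a coin $A$ is trapping if and only if, up to the order of the axes,
\[
A=F\oplus B_0,\qquad\text{or}\qquad \rank(A-F\oplus F')\le1,\qquad\text{or}\qquad A=O_2 .
\]
These overlapping cases correspond to the types IIb, IIa and I of \cite{kol}.

The second case extends to all $d$: every coin within rank $d-1$ of a sum of $d$ flips is trapping. The Grover coin $(1/d-\delta_{ab})_{a,b}$ differs from $X_V$ by a matrix of rank $d-1$. The resulting solution is
\[
(\psi_j^1,\psi_j^2)=(z_j,1)\prod_{l\ne j}(1+z_l).
\]
Up to translation, this is the amplitude of \cite{kta}. Multiplying it by $\prod_l(1+z_l^{-1})$ gives the amplitude of \cite{kk}.
\end{exa}

\begin{exa}
For $d=3$, a coin $A$ is trapping if and only if, up to the order of the axes, one of the following holds:
\begin{enumerate}
\item $A=F\oplus B_0$ or $A=O_2\oplus B_0$;
\item $\rank(A-F\oplus F'\oplus B_0)\le1$ or $\rank(A-F\oplus O_2)\le1$;
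\item $\rank(A-F\oplus F'\oplus F'')\le2$;
\item $A=O_3$;
\item $A$ is a gauge transform of $(R\oplus R^{-1})X_{\{1\}}$ with $R\in U(3)$.
\end{enumerate}
The last case cannot be omitted. Let $R$ be the permutation $1\to2\to3\to1$. Then $A=(R\oplus R^{-1})X_{\{1\}}$ is a $6$-cycle, so $\mm(A)=1$. Its solution is
\[
\psi^1=\big(1,\ (z_1z_3)^{-1},\ z_1^{-1}\big),\qquad \psi^2=\big((z_1z_2z_3)^{-1},\ (z_2z_3)^{-1},\ z_3^{-1}\big).
\]
The values $(1+\ii r_j)/(1-\ii r_j)=z_j\psi_j^2/\psi_j^1$ are $(z_2z_3)^{-1}$, $z_1$ and $z_1$. So $G$ is the path $2-1-3$. This excludes cases 1--3, in which the solution would be a combination of solutions for the summands. Moreover, $c_2/c_3=(1-\ii t_3)/(1+\ii t_2)$ has non-constant argument, which excludes case 4.
\end{exa}

\section{Conclusion}\label{concl}

We determined, in every dimension, which $2d$-state coins have finitely supported stationary amplitudes and how many flat bands they have. A unit cube always suffices as a support, and by \cite{kta} the Grover coin needs all $2^d$ of its sites. The flip-flop shift is covered by replacing $A$ with $X_VA$.

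The representation in Theorem \ref{main} need not be unique. We have not classified stationary measures of infinite mass or computed limit measures. Since the proof of Lemma \ref{reduce} expresses every solution through blocks, the four basic types may be a useful starting point for the second problem.

\begin{small}
\begin{thebibliography}{99}
\bibitem{bou} A. Bouchet, {\it Reducing prime graphs and recognizing circle graphs}, Combinatorica \textbf{7}, 243--254 (1987).
\bibitem{cun} W. H. Cunningham, {\it Decomposition of directed graphs}, SIAM J. Algebraic Discrete Methods \textbf{3}, 214--228 (1982).
\bibitem{gg} J. Geelen and B. Gerards, {\it Characterizing graphic matroids by a system of linear equations}, J. Combin. Theory Ser. B \textbf{103}, 642--646 (2013).
\bibitem{gim} J. F. Geelen, S. Iwata and K. Murota, {\it The linear delta-matroid parity problem}, J. Combin. Theory Ser. B \textbf{88}, 377--398 (2003).
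\bibitem{gl} J. Geelen and E. Lee, {\it Naji's characterization of circle graphs}, arXiv:1807.10988 (2018).
\bibitem{ikk} N. Inui, Y. Konishi and N. Konno, {\it Localization of two-dimensional quantum walks}, Phys. Rev. A \textbf{69}, 052323 (2004).
\bibitem{kol} B. Koll\'ar, A. Gily\'en, I. Tk\'a\v cov\'a, T. Kiss, I. Jex and M. \v Stefa\v n\'ak, {\it Complete classification of trapping coins for quantum walks on the 2D square lattice}, arXiv:2002.08070 (2020).
\bibitem{kkj} B. Koll\'ar, T. Kiss and I. Jex, {\it Strongly trapped two-dimensional quantum walks}, arXiv:1501.05844 (2015).
\bibitem{kk} T. Komatsu and N. Konno, {\it Stationary amplitudes of quantum walks on the higher-dimensional integer lattice}, Quantum Inf. Process. \textbf{16}, 291 (2017).
\bibitem{kt} T. Komatsu and T. Tate, {\it Eigenvalues of quantum walks of Grover and Fourier types}, J. Fourier Anal. Appl. \textbf{25}, 1293--1318 (2019).
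\bibitem{kta} N. Konno and S. Takahashi, {\it On the support of the Grover walk on higher-dimensional lattices}, arXiv:2001.10261 (2020).
\bibitem{nar} A. Narimatsu, {\it Localization does not occur for the Fourier walk on the multi-dimensional lattice}, arXiv:2007.07398 (2020).
\bibitem{tate} T. Tate, {\it Eigenvalues, absolute continuity and localizations for periodic unitary transition operators}, arXiv:1411.4215 (2014).
\bibitem{tra} L. Traldi, {\it Notes on a theorem of Naji}, Discrete Math. \textbf{340}, 3217--3234 (2017).
\end{thebibliography}
\end{small}

\end{document}
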